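\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Const}{\operatorname{Const}}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Countably compact spaces rigid below the continuum]{Separable countably compact spaces that are rigid below the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct in ZFC an infinite regular separable totally countably compact space on which every continuous map into a $T_1$ space of pseudocharacter less than $\cc$ is constant. The bound $\cc$ is optimal. Bardyla and Zdomskyy had obtained such spaces only consistently, one for each $\kappa<\cc$. With $\bb$ in place of $\cc$ the space can be made sequentially compact. These results solve both problems left open in their paper. We also give a ZFC example of a regular first countable countably compact $\R$-rigid space, and show that an $\R$-rigid Nyikos space exists if and only if a non-normal one does.
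\end{abstract}
\maketitle

\section{Introduction}

If all continuous maps from a space $X$ to a space $Y$ are constant, then $X$ is called {\em $Y$-rigid}. We reserve this term for spaces with at least two points. Regular $\R$-rigid spaces go back to Hewitt~\cite{Hew}, and Herrlich~\cite{Her} found a regular $Y$-rigid space for every $T_1$ space $Y$. A regular $\R$-rigid space is never compact, and Tzannes asked how close to compactness it can get.

\begin{problem}[{\cite[Problem C65]{Prob}}]\label{p1}
Can a regular $\R$-rigid space be countably compact? Can it in addition be first countable or separable?
\end{problem}

Bardyla and Osipov~\cite{BO} answered the first question positively. Bardyla and Zdomskyy~\cite{BZ} found a separable example in ZFC, and for more general targets they proved the following.

\begin{theorem}[{\cite[Theorem 4.6]{BZ}}]\label{old}
There is a model of ZFC in which, whenever $\kappa<\cc$, some regular separable totally countably compact space is $Y$-rigid for all $T_1$ spaces $Y$ with $\psi(Y)\leq\kappa$.
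\end{theorem}

Their construction needs a maximal tower of regular length greater than $\kappa^+$. So it gives nothing if $\cc=\kappa^+$, and under CH it misses even $\kappa=\w$. Also, its last step adds copies of $\beta\w$, which rules out sequential compactness. Accordingly, two problems are left open in~\cite{BZ}.

\begin{problem}[{\cite[Problem 5]{BZ}}]\label{p2}
Assume CH. Is some regular separable totally countably compact space $Y$-rigid for all $T_1$ spaces $Y$ with $\psi(Y)\leq\w$?
\end{problem}

\begin{problem}[{\cite[Problem 6]{BZ}}]\label{p3}
Is it provable in ZFC that some regular separable sequentially compact space is $\R$-rigid?
\end{problem}

Spaces that are at once regular, separable, first countable and countably compact are known as {\em Nyikos spaces}. Whether a non-compact one exists in ZFC is a long-standing problem of Nyikos, see~\cite{B}. An $\R$-rigid Nyikos space was built in~\cite{BZ} from $\w_1=\mathfrak t<\bb=\cc$ and a simple $P_{\cc}$-point. Later Bardyla, Nyikos and Zdomskyy~\cite[Theorem 3.6]{BNZ} weakened the assumption to $\w_1<\bb=\mathfrak s=\cc$.

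For an uncountable cardinal $\lambda$, call a space {\em ${<}\lambda$-rigid} if it is $Y$-rigid for every $T_1$ space $Y$ such that $\psi(y,Y)<\lambda$ for all $y\in Y$. Our main result, Theorem~\ref{main}, gives in ZFC a regular separable totally countably compact ${<}\cc$-rigid space. Thus the conclusion of Theorem~\ref{old} holds in every model, a single space serves for all $\kappa<\cc$, and Problem~\ref{p2} has a positive answer. Theorem~\ref{seq} gives in ZFC a regular separable sequentially compact ${<}\bb$-rigid space, which solves Problem~\ref{p3}. By Theorem~\ref{nyikos}, any non-normal Nyikos space yields an $\R$-rigid one. Hence each of $\mathfrak t=\w_1$ and $\bb=\cc$ suffices, and so does $\cc\leq\w_2$. Finally, Theorem~\ref{first} solves the first countable case of Problem~\ref{p1} in ZFC. We do not solve the problem of Nyikos, and we do not know whether $\bb$ can be replaced with $\cc$ in Theorem~\ref{seq}.

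Regular spaces are assumed to be $T_1$. A Hausdorff space is {\em totally countably compact} if each sequence in it has a subsequence contained in a compact set. Throughout, $\PP$ stands for any one of three increasingly strong properties: countable compactness, total countable compactness, sequential compactness. Among Hausdorff spaces, each of them is preserved by finite unions, continuous images and products with $[0,1]$, and the last two are finitely productive. For other terminology we refer to~\cite{int,Eng,Kun}.

\section{The tree extension}\label{tree}

As in~\cite{BZ}, given distinct points $a,b$ of a space $G$, we write $Y\in\Const(G)_{a,b}$ if $Y$ is a $T_1$ space and no continuous map $G\to Y$ separates $a$ from $b$. The classical way to obtain a rigid space is to glue copies of $G$ repeatedly to pairs of points constructed earlier, see~\cite{Hew,vD,IT}. We follow this scheme with two changes which keep the space countably compact: copies are attached only to a null family of pairs, and each infinite branch of copies receives a limit point.

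Let $G$ be a regular space, $a,b\in G$ be distinct, and $G^\circ=G\setminus\{a,b\}$. A family of two-point sets $p_i=\{u_i,v_i\}\subset G^\circ$, $i\in I$, is called a {\em web} if
\begin{itemize}
\item[(W1)] each point of $G$ belongs to $p_i$ for only finitely many $i$;
\item[(W2)] for any two disjoint closed subsets of $G$, only finitely many $p_i$ meet both of them;
\item[(W3)] a continuous map from $G$ to a $T_1$ space is constant provided it is constant on each $p_i$.
\end{itemize}
Condition (W2) has two consequences for a closed set $F\subset G$:
\begin{itemize}
\item[(W2a)] if $U\supset F$ is open, then all but finitely many $p_i$ meeting $F$ are contained in $U$;
\item[(W2b)] the union of $F$ with any collection of pairs $p_i$ meeting $F$ is closed.
\end{itemize}
The second holds because a closed neighborhood disjoint from $F$ meets only finitely many of these pairs.

Fix a web and consider the disjoint union
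$$X=\{a,b\}\cup(I^{<\w}{\times}G^\circ)\cup I^\w.$$
For $s\in I^{<\w}$ and $i\in I$ let $si$ be $s$ followed by $i$. Define injections $e_s:G\to X$ by $e_s(g)=(s,g)$ for $g\in G^\circ$, and
$$e_\emptyset(a)=a,\qquad e_\emptyset(b)=b,\qquad e_{si}(a)=(s,u_i),\qquad e_{si}(b)=(s,v_i).$$
Put $G_s=e_s(G)$ and
$$O_s=\{(t,g)\in I^{<\w}{\times}G^\circ: s\subseteq t\}\cup\{z\in I^\w:s\subseteq z\},\qquad X_s=O_s\cup\{e_s(a),e_s(b)\}.$$
Then $X_\emptyset=X$, the set $G_t\cap O_s$ is empty unless $s\subseteq t$, and
\begin{equation}\label{dec}
X_s=G_s\cup\bigcup_{i\in I}O_{si},\qquad X_{si}=O_{si}\cup e_s(p_i)\subset O_s.
\end{equation}
For $W\subset X$ write $W^s=e_s^{-1}(W)$. Call $W$ {\em admissible} if
\begin{itemize}
\item[(A1)] $W^s$ is open in $G$ for each $s$;
\item[(A2)] for each $s$, we have $O_{si}\subset W$ for all but finitely many $i$ with $p_i\subset W^s$;
\item[(A3)] for each $z\in W\cap I^\w$ there is $n$ with $O_{z|n}\subset W$.
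\end{itemize}
The admissible sets include $X$ and are closed under finite intersections, so they form a base of a topology. We call the resulting space $X$ the {\em tree extension} of $G$. By (A1), each $e_s$ is continuous. Note that (A1) and (A2) hold at $s$ whenever $W^s=\emptyset$ or $O_s\subset W$. In particular, all sets $O_s$ are admissible.

\begin{lemma}\label{closed}
Let $s\in I^{<\w}$, let $F\subset G$ be closed, and let $M\subset\{i\in I:p_i\subset F\}$. Then the set $C=e_s(F)\cup\bigcup_{i\in M}O_{si}$ is closed in $X$. In particular, $X_s$ is closed and $e_s$ is a closed embedding.
\end{lemma}

\begin{proof}
We show that $X\setminus C$ is admissible. Fix $t\in I^{<\w}$. If $t=s$, then $C^t=F$, and $O_{tj}\cap C=\emptyset$ whenever $p_j\cap F=\emptyset$. If $t$ extends $si$ for some $i\in M$, then $C^t=G$. For any other $t$ we have $e_t(G^\circ)\cap C\subset\{e_s(a),e_s(b)\}$, so $C^t$ is finite, and $O_{tj}\cap C=\emptyset$ unless $tj\subseteq s$. This gives (A1) and (A2). If $z\in I^\w\setminus C$, then $O_{z|(|s|+1)}$ misses $C$, which gives (A3).
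\end{proof}

\begin{lemma}\label{reg}
The space $X$ is regular. If $G$ is first countable, then so is $X$.
\end{lemma}

\begin{proof}
For $z\in I^\w$ the sets $O_{z|n}$ form a neighborhood base at $z$ with intersection $\{z\}$, and $O_{z|(n+1)}\subset X_{z|(n+1)}\subset O_{z|n}$. By Lemma~\ref{closed}, the singleton $\{z\}$ is closed and $z$ has a countable base of closed neighborhoods.

Now let $x\in X\setminus I^\w$. The singleton $\{x\}$ is closed by Lemma~\ref{closed}. There is a unique pair $(t_0,g_0)$ such that $x=e_{t_0}(g_0)$ and either $g_0\in G^\circ$ or $t_0=\emptyset$. Every other pair $(t,g)$ with $x=e_t(g)$ has $g\in\{a,b\}$ and $t=t_0i$, where $g_0\in p_i$. By (W1) there are finitely many of them, say $(t_1,g_1),\dots,(t_m,g_m)$.

Call an open neighborhood $V$ of $g\in G$ {\em small} if $V\setminus\{g\}$ misses $\{a,b\}$ and all pairs $p_i$ containing $g$. By (W1), small neighborhoods form a base at $g$. For $k\leq m$ and a small neighborhood $V$ of $g_k$ put
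\begin{align*}
N_k(V)&=e_{t_k}(V)\cup\bigcup\{O_{t_ki}: g_k\notin p_i,\ p_i\cap V\neq\emptyset\},\\
K_k(V)&=e_{t_k}(\overline V)\cup\bigcup\{X_{t_ki}: g_k\notin p_i,\ p_i\cap\overline V\neq\emptyset\}.
\end{align*}
The set $K_k(V)$ contains $N_k(V)$, and it is closed by (W2b) and Lemma~\ref{closed}.

We claim that $N=\bigcup_{k\leq m}N_k(V_k)$ is admissible for any small neighborhoods $V_k$ of $g_k$. Indeed, smallness implies that $N^{t_k}=V_k$ and that no pair $p_i\subset V_k$ contains $g_k$. So (A1) and (A2) hold at each $t_k$. Consider any other $t$. If $t$ extends some $t_ki$ with $g_k\notin p_i$ and $p_i\cap V_k\neq\emptyset$, then $O_t\subset N$. Otherwise $N^t=\emptyset$, again by smallness. Condition (A3) is clear.

Let $W\ni x$ be admissible. For each $k\leq m$ choose an open $U_k\ni g_k$ with $\overline{U_k}\subset W^{t_k}$. By (W2a) and (A2), $X_{t_ki}\subset W$ for all but finitely many $i$ such that $p_i$ meets $\overline{U_k}$. Shrink $U_k$ so that its closure misses those exceptional pairs which do not contain $g_k$. Then for any small neighborhoods $V_k\subset U_k$ we have
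$$x\in\bigcup_{k\leq m}N_k(V_k)\subset\bigcup_{k\leq m}K_k(V_k)\subset W.$$
Hence $X$ is regular. If $G$ is first countable, we get a countable base at $x$ by letting each $V_k$ run through a countable base of small neighborhoods of $g_k$.
\end{proof}

\begin{lemma}\label{comp}
If $G$ has $\PP$, then so does $X$.
\end{lemma}

\begin{proof}
Each sequence in $X$ has a subsequence $(x_n)$ of one of the following types:
\begin{itemize}
\item[$(i)$] all $x_n$ belong to the same $G_s$;
\item[$(ii)$] $x_n\in O_{si_n}$ for a fixed $s$ and pairwise distinct $i_n$;
\item[$(iii)$] $(x_n)$ converges to a point of $I^\w$.
\end{itemize}
Indeed, suppose that there is no subsequence of the first two types. By~\eqref{dec}, if $X_s$ contains infinitely many terms, then so does some $O_{si}$. Recursively we find $z\in I^\w$ such that each $O_{z|n}$ contains infinitely many terms, and then a subsequence converges to $z$.

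Only type $(ii)$ needs an argument. Let $W$ be admissible and $g\in W^s$, and take a neighborhood $V$ of $g$ with $\overline V\subset W^s$. By (W2a) and (A2), $x_n\in W$ for all but finitely many $n$ with $u_{i_n}\in V$. Therefore, if $g$ is a cluster point (the limit) of $(u_{i_n})$, then $e_s(g)$ is a cluster point (the limit) of $(x_n)$. This settles countable and sequential compactness. If $G$ is totally countably compact, we may assume that all $u_{i_n}$ lie in a compact set $K$. By the same observation, each open set containing $e_s(K)$ contains all but finitely many $x_n$. So $e_s(K)\cup\{x_n:n\in\w\}$ is compact.
\end{proof}

\begin{lemma}\label{rig}
The space $X$ is $Y$-rigid for each $Y\in\Const(G)_{a,b}$. If $G$ is separable and $I$ is countable, then $X$ is separable.
\end{lemma}

\begin{proof}
By (A3), $\bigcup_sG_s$ is dense in $X$, which gives the second assertion. Let $f:X\to Y$ be continuous. The map $f\circ e_{si}$ does not separate $a$ from $b$, that is, $f\circ e_s$ is constant on $p_i$. By (W3), $f$ is constant on each $G_s$. Since $G_s$ meets $G_{si}$, all these constants coincide. So $f$ has a dense fiber, and this fiber is closed because $Y$ is $T_1$.
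\end{proof}

In the separable case a web can always be found after passing to a cone.

\begin{proposition}\label{machine}
Let $H$ be a regular separable space with $\PP$, and $a,b\in H$ be distinct. Then $H$ is a closed subspace of a regular separable space $X$ with $\PP$ which is $Y$-rigid for each $Y\in\Const(H)_{a,b}$. If $H$ is first countable, then so is $X$.
\end{proposition}

\begin{proof}
Let $G=(H{\times}[0,1))\cup\{*\}$, where the product is open and the basic neighborhoods of $*$ are the sets $(H{\times}(r,1))\cup\{*\}$. This space is regular and separable, and it is first countable if $H$ is. It has $\PP$, being the image of $H{\times}[0,1]$ under the natural continuous map $\pi$. Identify $H$ with the closed subspace $H{\times}\{0\}$. Then $\Const(H)_{a,b}\subset\Const(G)_{a,b}$. By Lemmas~\ref{closed}--\ref{rig}, it suffices to find a countable web in $G$.

Let $(d_k)_{k\geq1}$ list a countable dense subset of $H$, with each element repeated infinitely often. Choose pairwise distinct numbers $r_{k,j}\in(0,1)$, for $k\geq 1$ and $j\in\w$, such that
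$$r_{k,0}<1/k,\qquad 0<r_{k,j+1}-r_{k,j}<1/k,\qquad \lim_{j\to\infty}r_{k,j}=1.$$
Put $p_{k,j}=\{(d_k,r_{k,j}),(d_k,r_{k,j+1})\}$. Condition (W1) is obvious.

Suppose that infinitely many pairs meet both of the closed sets $F$ and $F'$. List them as $\{(y_n,r_n),(y_n,r'_n)\}$, with the first point in $F$ and the second in $F'$. For each $\varepsilon>0$ only finitely many differences $r_{k,j+1}-r_{k,j}$ exceed $\varepsilon$, so $|r_n-r'_n|\to0$. The sequence $(y_n,r_n)$ has a cluster point $w$ in the countably compact space $H{\times}[0,1]$. Then $w$ is also a cluster point of $(y_n,r_n')$, whence $\pi(w)\in F\cap F'$. This proves (W2).

Let $f$ be a continuous map from $G$ to a $T_1$ space which is constant on each pair. For a fixed $k$ the points $(d_k,r_{k,j})$ lie in one fiber of $f$ and converge to $*$. Since fibers are closed, $f$ takes the value $f(*)$ at all points $(d_k,r_{k,j})$. These points are dense in $G$, so (W3) follows.
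\end{proof}

\section{A totally countably compact ${<}\cc$-rigid space in ZFC}

It remains to produce two points which cannot be separated. We use a variant of the machine of Jones~\cite{J}, in which the copies are oriented away from the middle.

A {\em plank} is a regular space $P$ together with nonempty disjoint closed sets $A,B\subset P$ and a homeomorphism $h:B\to A$. For each nonzero integer $n$ take a copy $P_n=q_n(P)$ of $P$, and make the identifications
$$q_1(x)=q_{-1}(x),\qquad q_n(y)=q_{n+1}(h(y)),\qquad q_{-n}(y)=q_{-n-1}(h(y))$$
for all $x\in A$, $y\in B$ and $n\geq1$. Let $\Ch(P)$ be the resulting set with two new points $a,b$ added. A set $U\subset\Ch(P)$ is open if all $q_n^{-1}(U)$ are open and, in case $a\in U$ (resp.\ $b\in U$), it contains $P_n$ for all but finitely many negative (resp.\ positive) $n$.

\begin{lemma}\label{chain}
The space $\Ch(P)$ is regular. It inherits from $P$ each of separability, first countability and $\PP$.
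\end{lemma}

\begin{proof}
Each $q_n$ is a closed embedding, and the sets $P_n$ form a locally finite cover of the open set $\Ch(P)\setminus\{a,b\}$. A point of this set lies in at most two $P_n$, and the unions of its closed neighborhoods in these copies form a base of closed neighborhoods in $\Ch(P)$. The sets $\{a\}\cup\bigcup_{n\leq-m}P_n$ form a base of closed neighborhoods at $a$, and similarly for $b$. This proves the assertions on regularity and first countability. Separability is clear. Finally, each sequence has a subsequence which lies in one $P_n$ or converges to $a$ or $b$.
\end{proof}

Let $\lambda$ be an uncountable cardinal. A set $C\subset P$ is {\em $\lambda$-thick} if each point of $C$ has a family of fewer than $\lambda$ neighborhoods whose intersection is contained in $C$. A plank is a {\em $\lambda$-plank} if there is a family $\LL$ of nonempty subsets of $A$ such that
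\begin{itemize}
\item[(L1)] whenever $A$ is the union of fewer than $\lambda$ sets, one of them belongs to $\LL$;
\item[(L2)] if $C\subset P$ is closed and $\lambda$-thick and $C\cap A\in\LL$, then $h(C\cap B)\in\LL$.
\end{itemize}
In~\cite{BZ} maps are shown to be eventually constant on each plank, and this is what forces the inequality $\kappa^+<\lambda$. We require no such constancy. The next proof follows the preimage of a closed set along the chain, rather than the preimage of a point.

\begin{lemma}\label{const}
Let $P$ be a $\lambda$-plank and $Y$ a $T_1$ space with $\psi(y,Y)<\lambda$ for all $y\in Y$. Then $Y\in\Const(\Ch(P))_{a,b}$.
\end{lemma}

\begin{proof}
Suppose that $f:\Ch(P)\to Y$ is continuous and $f(a)\neq f(b)$. The sets $Y\setminus\{f(a)\}$ and $Y\setminus\{f(b)\}$ cover $Y$, and each of them is a union of fewer than $\lambda$ closed sets. By (L1), there is a closed set $Z\subset Y$ omitting one of $f(a),f(b)$ such that $A\cap(f\circ q_1)^{-1}(Z)\in\LL$.

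The sets $C_n=(f\circ q_n)^{-1}(Z)$ are closed. They are $\lambda$-thick, because each fiber of $f\circ q_n$ is an intersection of fewer than $\lambda$ open sets. The identifications give
$$C_{-1}\cap A=C_1\cap A\qquad\hbox{and}\qquad C_{\pm(n+1)}\cap A=h(C_{\pm n}\cap B)\quad(n\geq 1).$$
By (L2) and induction, $C_n\cap A\in\LL$ for all $n$. Thus the closed set $f^{-1}(Z)$ meets every $P_n$. Therefore it contains both $a$ and $b$, contrary to the choice of $Z$.
\end{proof}

\begin{lemma}\label{cplank}
There is a totally countably compact Tychonoff $\cc$-plank of weight at most $\cc$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the family of countable compact subsets of $[0,1]$, and let $D$ be the set $[0,1]$ with the discrete topology. For $S\subset D$ let $\widehat S\subset\beta D$ be the compact open set of ultrafilters containing $S$. The space
$$E=\bigcup\{\widehat K:K\in\mathcal K\}$$
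contains $D$ and is locally compact but not compact. Let $E^*=E\cup\{\infty\}$ be its one-point compactification. The sets $E^*\setminus\widehat K$, $K\in\mathcal K$, form a base at $\infty$. Together with the sets $\widehat S$, $S\subset K\in\mathcal K$, they form a base of $E^*$ of size $\cc$.

The space $E$ is totally countably compact. Indeed, let $x_n\in\widehat{K_n}$, where $K_n\in\mathcal K$. In the usual topology the ultrafilter $x_n$ converges to some $r_n\in[0,1]$. Intersecting $K_n$ with $[r_n-2^{-n},r_n+2^{-n}]$, we may assume that $K_n$ lies in this interval. Passing to a subsequence, we may also assume that $r_n\to r$. Then $K=\{r\}\cup\bigcup_nK_n$ belongs to $\mathcal K$, and all $x_n$ lie in $\widehat K$.

It follows that $P=(E{\times}E^*)\cup(E^*{\times}E)\subset E^*{\times}E^*$ is totally countably compact. Put $A=E{\times}\{\infty\}$, $B=\{\infty\}{\times}E$ and $h(\infty,x)=(x,\infty)$. Let $\LL$ consist of the subsets of $A$ which have uncountable intersection with $D{\times}\{\infty\}$. Condition (L1) holds since $|D|=\cc$.

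To check (L2), let $C$ be closed and $\cc$-thick, and suppose that $R=\{r\in D:(r,\infty)\in C\}$ is uncountable. Choose a countable set $Q\subset R$ which is dense in $R$ in the usual topology. No member of $\mathcal K$ contains $Q$, so $\infty$ lies in the closure of $Q$ in $E^*$. Each neighborhood of $\infty$ contains all but countably many points of $D$. Hence, by thickness, for each $r\in Q$ the set $Z_r=\{d\in D:(r,d)\notin C\}$ has size less than $\cc$. Since $\operatorname{cf}(\cc)>\w$, so does $Z=\bigcup_{r\in Q}Z_r$. For each $d\in D\setminus Z$ we have $Q{\times}\{d\}\subset C$, and thus $(\infty,d)\in C$. Therefore $h(C\cap B)\in\LL$.
\end{proof}

This plank is not separable. To repair that we use the spaces of Franklin and Rajagopalan~\cite{FR}. A {\em tower} of length $\lambda$ is a sequence $(T_\alpha)_{\alpha<\lambda}$ of infinite subsets of $\w$ such that $T_\alpha\setminus T_\beta$ is finite and $T_\beta\setminus T_\alpha$ is infinite for $\alpha<\beta$. It is {\em maximal} if each infinite subset of $\w$ has infinite intersection with some $T_\alpha$. There is a maximal tower of the regular uncountable length $\mathfrak t$, see~\cite{int}.

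\begin{lemma}[cf.~\cite{FR}]\label{tower}
Given a tower of regular uncountable length $\lambda$, there is a sequentially compact compactification of $\w$ whose remainder is homeomorphic to $\lambda+1$. If the tower is maximal, this space stays sequentially compact after the point $\lambda$ is removed.
\end{lemma}

\begin{proof}
Take the Stone space of the algebra generated by the finite sets and the sets $T_\alpha$. Send a free ultrafilter to the least $\alpha$ such that it contains $T_\alpha$, or to $\lambda$ if there is none. This is a homeomorphism of the remainder onto $\lambda+1$. Both $\lambda$ and $\lambda+1$ are sequentially compact. Let $S\subset\w$ be infinite. If $\alpha$ is least such that $S\cap T_\alpha$ is infinite, then $S\cap T_\alpha$ converges to the point $\alpha$ of the remainder. If there is no such $\alpha$, then the tower is not maximal and $S$ converges to $\lambda$.
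\end{proof}

\begin{lemma}\label{sep}
Let $\PP$ be total countable compactness or sequential compactness. If a $\lambda$-plank $P$ with $\PP$ embeds into a regular separable space $K$ with $\PP$, then there is a separable $\lambda$-plank with $\PP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tower}, there is a separable compact Hausdorff space $N\cup\{\infty\}$ in which $N$ is a dense sequentially compact subspace not containing $\infty$. Consider the subspace
$$P'=(K{\times}N)\cup(P{\times}\{\infty\})$$
of $K{\times}(N\cup\{\infty\})$. It is regular, it has the dense separable subspace $K{\times}N$, and it is a union of two subspaces with $\PP$. The copy $P{\times}\{\infty\}$ of $P$ is closed in $P'$. A closed $\lambda$-thick subset of $P'$ meets this copy in a closed $\lambda$-thick subset of it. So $P'$ is a $\lambda$-plank with the same $A$, $B$, $h$ and $\LL$.
\end{proof}

We can now prove our main result.

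\begin{theorem}\label{main}
There is a regular separable totally countably compact ${<}\cc$-rigid space. Moreover, every regular separable (totally) countably compact space is a closed subspace of a regular separable (totally) countably compact ${<}\cc$-rigid space.
\end{theorem}

\begin{proof}
The plank of Lemma~\ref{cplank} embeds into the separable compact space $[0,1]^{\cc}$. By Lemma~\ref{sep}, there is a separable totally countably compact $\cc$-plank $P$. Let $Z$ be regular, separable and (totally) countably compact. By Lemma~\ref{chain}, so is the topological sum $H=Z\oplus\Ch(P)$. By Lemma~\ref{const}, the class $\Const(H)_{a,b}$ contains every $T_1$ space all of whose points have pseudocharacter less than $\cc$. It remains to apply Proposition~\ref{machine}.
\end{proof}

A regular separable space has weight at most $\cc$. As noted in~\cite{BZ}, its identity map is therefore a non-constant map into a space of pseudocharacter at most $\cc$. Hence we have found the exact range of cardinals.

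\begin{corollary}
Let $\kappa$ be an infinite cardinal. A regular separable totally countably compact space which is $Y$-rigid for all $T_1$ spaces $Y$ with $\psi(Y)\leq\kappa$ exists if and only if $\kappa<\cc$.
\end{corollary}

\section{Sequentially compact rigid spaces}

For sequential compactness we need a different plank.

\begin{lemma}\label{oplank}
For each regular uncountable $\lambda$, the space $P=\lambda{\times}(\lambda+1)$ is a sequentially compact $\lambda$-plank.
\end{lemma}

\begin{proof}
Both factors are sequentially compact. Put $A=\lambda{\times}\{\lambda\}$, $B=\{(\alpha,\alpha):\alpha<\lambda\}$ and $h(\alpha,\alpha)=(\alpha,\lambda)$. Let $\LL$ consist of the subsets of $A$ of size $\lambda$. Then (L1) follows from the regularity of $\lambda$.

Let $C$ be closed and $\lambda$-thick, and suppose that $S=\{\alpha:(\alpha,\lambda)\in C\}$ is unbounded in $\lambda$. By thickness, for each $\alpha\in S$ there is $g(\alpha)<\lambda$ with $\{\alpha\}{\times}[g(\alpha),\lambda]\subset C$. Given $\gamma<\lambda$, choose $\gamma<\alpha_0<\alpha_1<\dots$ with $\alpha_n\in S$ and $\alpha_{n+1}>g(\alpha_n)$, and let $\delta=\sup_n\alpha_n<\lambda$. Then $(\alpha_n,\delta)\in C$ for all $n$, so $(\delta,\delta)\in C$. This proves (L2).
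\end{proof}

The next theorem solves Problem~\ref{p3}. The tower in it need not be maximal.

\begin{theorem}\label{seq}
There is a regular separable sequentially compact ${<}\bb$-rigid space. More generally, if there is a tower of regular uncountable length $\lambda$, then every regular separable sequentially compact space is a closed subspace of a regular separable sequentially compact ${<}\lambda$-rigid space.
\end{theorem}

\begin{proof}
The plank of Lemma~\ref{oplank} embeds into the square of the compactification from Lemma~\ref{tower}. By Lemma~\ref{sep}, there is a separable sequentially compact $\lambda$-plank $P$. Given a regular separable sequentially compact space $Z$, apply Proposition~\ref{machine} to $Z\oplus\Ch(P)$, using Lemmas~\ref{chain} and~\ref{const} as before.

The cardinal $\bb$ is regular and uncountable, and there are functions $f_\alpha\in\w^\w$, $\alpha<\bb$, such that for $\alpha<\beta$ we have $f_\alpha(n)<f_\beta(n)$ for almost all $n$. The sets $\{(n,m):m\leq f_\alpha(n)\}$ form a tower of length $\bb$ on $\w{\times}\w$. This gives the first assertion.
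\end{proof}

In particular, if $\bb=\cc$, then a regular separable ${<}\cc$-rigid space can be sequentially compact. We were unable to remove this assumption.

\begin{problem}\label{p4}
Does ZFC prove that there is a regular separable sequentially compact ${<}\cc$-rigid space?
\end{problem}

By the next proposition, a positive answer requires a ZFC example of a regular separable sequentially compact space with Lindel\"of number $\cc$.

\begin{proposition}
Let $\kappa$ be an infinite cardinal. A regular space $X$ with Lindel\"of number at most $\kappa$ is not ${<}\kappa^+$-rigid.
\end{proposition}

\begin{proof}
We may assume that $|X|\geq2$. There is a family $\mathcal C$ of at most $\kappa$ closed sets which contains two distinct singletons and has the following property: if $F,F'\in\mathcal C$ are disjoint and $x\in F$, then there are $H_0,H_1,H_2\in\mathcal C$ with
$$x\in H_0,\qquad H_0\cap H_1=\emptyset,\qquad H_1\cup H_2=X,\qquad H_2\cap F'=\emptyset.$$
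Indeed, given $F$ and $F'$, choose for each $x\in F$ open sets with $x\in V_x\subset\overline{V_x}\subset U_x\subset\overline{U_x}\subset X\setminus F'$. Cover $F$ by at most $\kappa$ sets $V_x$ and add the corresponding sets $\overline{V_x}$, $X\setminus U_x$, $\overline{U_x}$ to the family. Do this for all disjoint pairs and repeat $\w$ times.

Write $x\sim y$ if $x$ and $y$ do not lie in disjoint members of $\mathcal C$. In the situation above, the open set $X\setminus H_1\subset H_2$ contains every $y\sim x$. It follows that $\sim$ is transitive, and hence an equivalence relation. It also follows that each set $U(F')=\bigcup\{F\in\mathcal C:F\cap F'=\emptyset\}$, $F'\in\mathcal C$, is open and saturated. If $x\not\sim y$, then some $U(F')$ contains $x$ but not $y$. So the quotient $X/{\sim}$ is a $T_1$ space of pseudocharacter at most $\kappa$ with at least two points.
\end{proof}

\section{First countable rigid spaces and the problem of Nyikos}

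A first countable regular space is never ${<}\w_1$-rigid, so here we consider only real-valued functions. The role of Lemma~\ref{const} is taken by the following one.

\begin{lemma}\label{real}
Let $P$ be a plank and $\mathcal U$ an ultrafilter on $B$ such that $\lim_{\mathcal U}f=\lim_{\mathcal U}f\circ h$ for each bounded continuous $f:P\to\R$. Then $\R\in\Const(\Ch(P))_{a,b}$.
\end{lemma}

\begin{proof}
Let $f:\Ch(P)\to\R$ be continuous. We may assume that it is bounded. Put $r_n=\lim_{\mathcal U}f\circ q_n=\lim_{\mathcal U}f\circ q_n\circ h$. The identifications give $r_1=r_{-1}$ and $r_{\pm n}=r_{\pm(n+1)}$ for $n\geq 1$. So $r_1\in\overline{f(P_n)}$ for all $n$, and continuity at $a$ and $b$ yields $f(a)=r_1=f(b)$.
\end{proof}

\begin{theorem}\label{nyikos}
The following are equivalent:
\begin{itemize}
\item[(1)] there is a non-normal Nyikos space;
\item[(2)] there is an $\R$-rigid Nyikos space;
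\item[(3)] every Nyikos space is a closed subspace of an $\R$-rigid Nyikos space.
\end{itemize}
\end{theorem}

\begin{proof}
The implication $(3)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(1)$ follows from Urysohn's lemma.

Assume that $F$ and $F'$ are disjoint closed subsets of a Nyikos space $S$ which have no disjoint neighborhoods. The first step is essentially the construction of Jones~\cite{J}. Let $P$ be obtained from $S{\times}\{0,1\}$ by identifying $(y,0)$ with $(y,1)$ for all $y\in F'$. It is a Nyikos space, being a union of two closed copies of $S$. Put $A=F{\times}\{0\}$, $B=F{\times}\{1\}$ and $h(x,1)=(x,0)$.

The set $F{\times}F'$ cannot be covered by finitely many rectangles $U_j{\times}V_j$ with $U_j,V_j$ open in $S$ and disjoint. Otherwise, writing $J(x)=\{j:x\in U_j\}$, we would get disjoint open neighborhoods $\bigcup_{x\in F}\bigcap_{j\in J(x)}U_j$ and $\bigcap_{x\in F}\bigcup_{j\in J(x)}V_j$ of $F$ and $F'$. So some ultrafilter $\mathcal V$ on $F{\times}F'$ contains the trace of no such rectangle. Then $\lim_{\mathcal V}g(x)=\lim_{\mathcal V}g(y)$ for each bounded continuous $g:S\to\R$, where $(x,y)$ ranges over $F{\times}F'$. Consequently, for each bounded continuous $f:P\to\R$,
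$$\lim_{\mathcal V}f(x,1)=\lim_{\mathcal V}f(y,1)=\lim_{\mathcal V}f(y,0)=\lim_{\mathcal V}f(x,0).$$
Thus the image of $\mathcal V$ under $(x,y)\mapsto(x,1)$ satisfies the assumption of Lemma~\ref{real}. By Lemma~\ref{chain}, $\Ch(P)$ is a Nyikos space. Given any Nyikos space $Z$, we obtain (3) by applying Proposition~\ref{machine} to $Z\oplus\Ch(P)$.
\end{proof}

\begin{corollary}
If $\mathfrak t=\w_1$ or $\bb=\cc$, in particular if $\cc\leq\w_2$, then there is an $\R$-rigid Nyikos space.
\end{corollary}

\begin{proof}
Nyikos and Vaughan~\cite{NV} constructed a non-normal Nyikos space from $\mathfrak t=\w_1$. Since $\w_1\leq\mathfrak t\leq\bb\leq\cc$, only the case $\w_1<\bb=\cc$ remains. The Hausdorff gap space of van Douwen~\cite{gap} is a separable first countable locally compact Hausdorff space of weight $\w_1$. It contains two disjoint copies of $\w_1$ which have no disjoint neighborhoods. By~\cite[Theorem 3.2]{BNZ}, under $\bb=\cc$ each first countable locally compact Hausdorff space of weight less than $\cc$ is dense in a first countable locally compact countably compact Hausdorff space. So the gap space is dense in a Nyikos space $S$. The two copies of $\w_1$ are countably compact, and hence closed in $S$. They witness that $S$ is not normal.
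\end{proof}

Without separability no extra assumption is needed. The plank below is obtained by twisting fibers over $\w_1$, an idea familiar from Nyikos' work on the long line~\cite{Ny}. Proposition~\ref{machine} does not apply to it, so we construct a web by hand.

\begin{theorem}\label{first}
There is a regular first countable countably compact $\R$-rigid space.
\end{theorem}

\begin{proof}
{\bf Step 1: the plank.} Let $\Lambda$ be the set of nonzero countable limit ordinals and $\Sigma=\w_1\setminus\Lambda$. As in the usual construction of an Aronszajn tree~\cite{Kun}, fix injections $\rho_\alpha:\alpha\to\w\setminus\{0\}$, $\alpha\in\Lambda$, any two of which differ at only finitely many points of their common domain. Put
$$P=(\Lambda{\times}[0,1])\cup(\Sigma{\times}(\w+1)).$$
For $\alpha\in\Lambda$ let $Q_\alpha$ consist of the points of $P$ with first coordinate at most $\alpha$. Define an injection $j_\alpha:Q_\alpha\to(\alpha+1){\times}[0,1]$ as the identity over $\Lambda$, and by
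$$j_\alpha(\xi,k)=\Big(\xi,\frac{k}{k+\rho_\alpha(\xi)}\Big),\qquad j_\alpha(\xi,\w)=(\xi,1)\qquad(\xi\in\Sigma\cap\alpha,\ k\in\w).$$
The image of $j_\alpha$ is closed, so $j_\alpha$ induces a compact metrizable topology on $Q_\alpha$. For $\alpha<\beta$ the maps $j_\alpha$ and $j_\beta|Q_\alpha$ differ only on finitely many clopen fibers $\{\xi\}{\times}(\w+1)$, on which they induce the same topology. Hence $Q_\alpha$ is a clopen subspace of $Q_\beta$. Topologize $P$ so that all $Q_\alpha$ are open subspaces. Then $P$ is regular and first countable. It is countably compact, since each countable set lies in some $Q_\alpha$.

For $k\leq\w$ define $\sigma_k:\w_1\to P$ by $\sigma_k(\xi)=(\xi,k)$ for $\xi\in\Sigma$. For $\alpha\in\Lambda$ put $\sigma_k(\alpha)=(\alpha,0)$ if $k<\w$, and $\sigma_\w(\alpha)=(\alpha,1)$. These maps are continuous, because $\rho_\alpha(\xi)\to\infty$ as $\xi\to\alpha$. Being sections of the projection $P\to\w_1$, they are closed embeddings. So $P$ is a plank with $A=\sigma_\w(\w_1)$, $B=\sigma_0(\w_1)$ and $h=\sigma_\w\circ\sigma_0^{-1}$.

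{\bf Step 2: two inseparable points.} Let $f:P\to\R$ be continuous. Like every continuous real-valued function on $\w_1$, the function $f\circ\sigma_k$ is eventually equal to a constant $r_k$. For $k<\w$ we have $r_k=r_0$, since $\sigma_k$ and $\sigma_0$ agree on $\Lambda$. For a sufficiently large $\xi\in\Sigma$ we get $r_\w=f(\xi,\w)=\lim_kf(\xi,k)=r_0$. Thus Lemma~\ref{real} applies to any ultrafilter on $B$ containing all cocountable sets. Put $G=\Ch(P)$. This space is regular, first countable and countably compact, and $\R\in\Const(G)_{a,b}$.

{\bf Step 3: the web.} Consider in $P$ the pairs
$$\{(\xi,0),(\xi+1,0)\}\quad(\xi<\w_1)\qquad\hbox{and}\qquad\{(\xi,k),(\xi,k+1)\}\quad(\xi\in\Sigma,\ k\in\w).$$
We first check (W1)--(W3) for $P$. Condition (W1) is clear.

Metrize $Q_\alpha$ via $j_\alpha$, using the sum of a compatible metric on $\alpha+1$ and the usual metric on $[0,1]$. For each $\varepsilon>0$ only finitely many pairs in $Q_\alpha$ have diameter greater than $\varepsilon$. For pairs of the first kind this holds because an increasing sequence $(\xi_n)$ has the same limit as $(\xi_n+1)$. For pairs of the second kind it holds because the diameter is at most $1/(k+\rho_\alpha(\xi))$. Any countably many pairs lie in some $Q_\alpha$, where disjoint closed sets are at a positive distance. This gives (W2).

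Let $f$ be a continuous map from $P$ to a $T_1$ space which is constant on each pair. Since its fibers are closed, transfinite induction shows that $f$ is constant on $B$. Hence it is constant on $\Sigma{\times}\w$. This set is dense in $P$, because $j_\alpha(\{\xi\}{\times}\w)$ is $1/\rho_\alpha(\xi)$-dense in $\{\xi\}{\times}[0,1]$. This gives (W3).

Now take the images of these pairs under all maps $q_n:P\to G$. They avoid $a$ and $b$ and satisfy (W1). Of two disjoint closed subsets of $G$, one misses a neighborhood of $a$ and one misses a neighborhood of $b$. So only finitely many $P_n$ meet both, and (W2) follows. Condition (W3) holds because consecutive sets $P_n$ intersect and $\bigcup_nP_n$ is dense. Thus we have a web in $G$. By Lemmas~\ref{reg}--\ref{rig}, the corresponding tree extension is the required space.
\end{proof}

By Theorem~\ref{nyikos}, a positive answer to the last problem would make the strongest form of Problem~\ref{p1} equivalent to the problem of Nyikos.

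\begin{problem}
If there is a non-compact Nyikos space, must there be a non-normal one?
\end{problem}

\end{document}
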